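\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand\tr{\operatorname{tr}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Vect{\operatorname{Vec}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\hit{\triangleright}
\newcommand\inv{^{-1}}
\newcommand\ot{\otimes}
\newcommand\eps{\epsilon}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\Av{\mathbb E}
\newcommand\C{\mathcal C}
\newcommand\E{\mathcal E}
\newcommand\LL{\mathcal L}
\newcommand\NN{\mathcal N}
\newcommand\CTR{\mathcal Z}

\begin{document}
\title[The Borromean tensor in cube-free order]{The Borromean tensor and twisted doubles of groups of cube-free order}
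\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulkarni, Mignard and Schauenburg showed that the $T$-matrix and the Borromean tensor $B$ distinguish the twisted Drinfeld doubles of a nonabelian group of odd order $pq$. We prove that $T$ and $B$ determine $\CTR(\Vect_G^\omega)$, among all modular categories, for every group $G$ of cube-free order and every cocycle $\omega$. The exponent three is optimal: the statement fails in orders $2^3$ and $3^3\cdot13$, and in order $2^3\cdot7^2\cdot11^3$ it fails even if the $S$-matrix is added to the data.
\end{abstract}
\maketitle

\section{Introduction}
Every framed link, colored by simple objects, provides a numerical invariant of modular categories. The simplest links give the matrices $S$ and $T$. Mignard and Schauenburg \cite{MS} discovered that these do not determine the category, their examples being twisted doubles $\CTR(\Vect_G^\omega)$ of nonabelian groups of order $pq$, with $p,q$ odd primes. Kulkarni, Mignard and Schauenburg then introduced the tensor $B$ of the Borromean rings, and proved that $T$ and $B$ tell apart the twisted doubles of any one of these groups \cite[Theorem 6.3]{KMS}.

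For the group of order $55$, the Whitehead link \cite{BDGRTW} and many other small links \cite{DT} can serve the same purpose, and the behavior of link invariants in order $pq$ was explained by zesting in \cite{DKP}. More recently, $B$ was used to separate the centers of certain Haagerup--Izumi categories \cite{GSY}. On the negative side, Luo and Tian \cite{LT} found inequivalent twisted doubles of $(\ZZ/p\ZZ)^3$ that agree on all links with at most two components. Their examples are separated with the help of the Borromean rings. To our recollection, Kulkarni's doctoral thesis carries the result of \cite{KMS} over to groups of odd square-free order; we have not been able to consult it and make no use of it.

How far does the pair $(T,B)$ reach? Our main result, Theorem~\ref{main}, is that \emph{if $|G|$ is not divisible by the cube of a prime, then every modular category with the same $T$ and $B$ as $\CTR(\Vect_G^\omega)$ is equivalent to it}. The group may have even order and noncyclic Sylow subgroups, and it need not be solvable. The second category is not assumed to come from the same group, or from a group at all. As in \cite{KMS}, the $S$-matrix is not part of the data. Theorem~\ref{sharp} shows that cubes cannot be replaced by fourth powers, and that neither restricting to odd order nor adding $S$ changes this.

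In the absence of $S$ we have no fusion rules, and a bijection of simples need not come from a homomorphism of groups. Its substitute will be a mere bijection between two groups. The Borromean braid is a commutator, and this forces the bijection to respect commutators of normal subgroups and, up to inversion, eigenvalues on abelian normal subgroups. The quantity from which we read the eigenvalues is in essence the Whitehead invariant of \cite{BDGRTW}. The device of taking moments, modulo $q$, of the exponents in a sum of roots of unity comes from the proof in \cite{KMS}. Our counterexamples combine the twisting by inflated cocycles of \cite{MS,DKP} with alternating cocycles, which, as in \cite{LT}, leave only one Lagrangian subcategory.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:groups} describes the groups and their cocycles. In Section~\ref{sec:B} we compute the entries of $B$ that we need, and in Section~\ref{sec:compare} we extract group theory from them. The main theorem is proved in Section~\ref{sec:main}, and the counterexamples are in Section~\ref{sec:cubes}. No computer calculation is used.

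\section{Preliminaries}\label{sec:prelim}
We work over $\CC$ and refer to \cite{BK,DGNO} for modular categories. For simples $X,Y$ we write $d_X$ for the dimension, $\theta_X$ for the twist (the entry of $T$), and $S_{XY}$ for the trace of the double braiding. The entry $B_{XYU}$ is the trace on $(X\ot Y)\ot U$ of the braid
\begin{equation}\label{braid}
(\sigma_2\inv\sigma_1)^3=\sigma_2^{-2}\sigma_1^{-2}\sigma_2^2\sigma_1^2 ;
\end{equation}
the equality follows from $\sigma_1\inv\sigma_2^2\sigma_1=\sigma_2\sigma_1^2\sigma_2\inv$ and $\sigma_2\inv\sigma_1\inv\sigma_2=\sigma_1\sigma_2\inv\sigma_1\inv$. The tensor $B$ is invariant under cyclic permutations, and $B_{XY1}=d_Xd_Y$. Put $\beta(X,Y,U)=B_{XYU}/(d_Xd_Yd_U)$. Two categories \emph{have the same $T$ and $B$} if one bijection between their classes of simples preserves both. The symbol $\Av$ denotes an average over a finite set, and a subscript $p$ denotes a $p$-primary part.

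We abbreviate $\CTR(G,\omega)=\CTR(\Vect_G^\omega)$, with $\omega$ normalized, and use the model of \cite[Section 2]{KMS}. An object is a $G$-graded space $X$ with maps $h\hit\colon X_g\to X_{hgh\inv}$ such that $h\hit k\hit v=\alpha_g(h,k)\,hk\hit v$ for $v\in X_g$, where
\[
\alpha_g(h,k)=\omega(h,k,g)\,\omega(h,kgk\inv,k)\inv\,\omega(hkg(hk)\inv,h,k).
\]
The braiding is $v\ot w\mapsto g\hit w\ot v$ and the twist is $v\mapsto g\hit v$. Associators are scalars on homogeneous components, and traces are those of linear algebra. The support of a simple object is a conjugacy class $g^G$, and the simples with this support correspond to the irreducible $\alpha_g$-projective representations of $C_G(g)$. Hence
\begin{equation}\label{mass}
\sum_{X\text{ with support }g^G}d_X^2=|G|\,|g^G|.
\end{equation}
The objects supported at $1$ form $\Rep G$. On an abelian subgroup, $\psi(g,h,k)=\alpha_g(h,k)/\alpha_g(k,h)$ is alternating and trimultiplicative, so it is trivial if that subgroup has two generators.

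A quadratic form on a finite abelian group is a function $\tau$ to $\CC^\times$, invariant under inversion, whose polarization $\tau(ab)/\tau(a)\tau(b)$ is bimultiplicative. A metric group is a group with a nondegenerate quadratic form. A fusion subcategory $\E\subset\C$ is Lagrangian if its twist is trivial and $(\dim\E)^2=\dim\C$. We will use the following results, in which $\C$ is modular with positive integral dimensions.
\begin{enumerate}
\item[(F1)] If $\E\subset\C$ is Lagrangian, there is an equivalence $\C\simeq\CTR(G,\omega)$ taking $\E$ to $\Rep G$, and $\E$ determines $(G,[\omega])$ up to isomorphism \cite[Theorem 4.5]{DGNO07}. If $[\omega]$ is nontrivial on each nontrivial abelian normal subgroup, then $\Rep G$ is the only Lagrangian subcategory \cite[Theorem 1.2]{NN}.
\item[(F2)] If $A$ is abelian and $\omega$ is a cocycle on $K$, inflated to both semidirect products, then $\CTR(A\rtimes K,\omega)\simeq\CTR(\widehat A\rtimes K,\omega)$; see \cite{Nai} or \cite[Theorem 3.7]{Uri}.
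\item[(F3)] We have $|S_{XY}|=d_Xd_Y$ if and only if the double braiding of $X$ and $Y$ is a scalar, if and only if $Y$ centralizes $X\ot X^*$ \cite[Section 3.3]{DGNO}. The centralizer $\E'$ of a fusion subcategory satisfies $\E''=\E$ and $\dim\E\dim\E'=\dim\C$.
\item[(F4)] A metric $p$-group of square order with positive Gauss sum has a Lagrangian subgroup, by the list of anisotropic metric groups in \cite[Appendix A]{DGNO}.
\end{enumerate}

\section{Groups of cube-free order and their cocycles}\label{sec:groups}
Let $G$ have cube-free order, and let $Z$ be its center. Its nilpotent sections are abelian with at most two generators. A normal $p$-subgroup is centralized by a Sylow $p$-subgroup, so $G$ acts on it through a group of order prime to $p$. Hence $A=(A\cap Z)\times[A,G]$ for every abelian normal subgroup $A$. As the Sylow subgroups are abelian, $Z\cap[G,G]=1$ \cite[VI.14.3]{Hup}. Applying this to $G/[M,G]$ gives
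\begin{equation}\label{taunt}
M\cap[G,G]=[M,G]\qquad\text{for every normal subgroup }M.
\end{equation}
By \cite{DE}, $G=\Sigma\times L$ with $L$ solvable and $\Sigma$ either trivial or $\PSL_2(r)$ for a prime $r\geq5$. In the second case $|L|$ is odd. We need the structure of $L$ in the following form (compare \cite{QL}). Here $L^2$ is the subgroup generated by the squares.

\begin{Lem}\label{structure}
Let $N=[L^2,L^2]$. Then $L=N\rtimes H$ and $H=D\rtimes Q$, with $N,D,Q$ abelian, and $H^2$ fixes no nontrivial element of $N$. The group $D$ has odd order and is a direct product of subgroups $D_\eps\neq1$, indexed by some nontrivial characters $\eps\colon Q\to\{\pm1\}$, where $h\in Q$ acts on $D_\eps$ as the power $\eps(h)$.
\end{Lem}
\begin{proof}
Let $\Gamma$ be the group induced by $L$ on a Sylow $p$-subgroup of its Fitting subgroup $F$. If $\Gamma$ is nonabelian, then $\Gamma\subset\operatorname{GL}_2(p)$, and the Fitting subgroup of $\Gamma$ is abelian and self-centralizing. It therefore has exactly two eigenlines over $\overline\F_p$, which $\Gamma$ permutes. In any case $\Gamma^2$ is abelian. So $N\subset C_L(F)=F$, and $N$ is abelian.

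Since $N\cap Z(L^2)=1$, the Hall $p'$-subgroup of $L^2/N$ has no nontrivial fixed point on $N_p$. It is normal in $L/N$, so $H^2(L/N,N_p)=0$ for all $p$, and $N$ has a complement $H$. The group $H^2$ is abelian. Its odd part is a normal complement in $H$ to a Sylow $2$-subgroup $E$, and is centralized by $E^2$. Decompose it according to the characters $E\to\{\pm1\}$. Let $Q$ be the product of $E$ and the trivial component, and $D$ the product of the others.
\end{proof}

It follows that $[L,L]=ND$, and that $Z$ is the kernel of the action of $Q$ on $N$ and $D$. By Maschke's theorem $N=\prod N_i$, where each $N_i$ is, for a prime $q=q_i$, a cyclic normal $q$-subgroup or a minimal normal subgroup of order $q^2$. Put $\Gamma_i=G/C_G(N_i)$. There are two types of factors.

\emph{Type I: $\Gamma_i$ is abelian.} An eigenvalue on $N_i/qN_i$ defines a character $\lambda_i\colon Q\to\F_{q^2}^\times$ with $\lambda_i^2\neq1$. The module $N_i$ is determined by $\lambda_i$ and its underlying group. The character $\lambda_i^q$ gives the same module, and $\lambda_i\inv$ gives its dual. For $q=2$ the only possibility is $N_i=\F_4$ with $|\Gamma_i|=3$.

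\emph{Type II: $\Gamma_i$ is nonabelian.} Then $N_i$ is absolutely irreducible and $D$ acts nontrivially. No nontrivial character of $D$ is fixed by $Q$, so $D$ has two eigenlines over $\overline\F_q$, interchanged by $Q$. A character of $D$ with only two $Q$-conjugates factors through a single $D_{\eps_i}$. Thus $D$ acts by $\operatorname{diag}(\mu_i,\mu_i\inv)$ for a character $\mu_i\neq1$ of $D_{\eps_i}$. Since $Q$ is abelian, $\ker\eps_i\subset Q$ acts by a scalar character $\lambda_i$, and the rest of $Q$ acts by antidiagonal matrices. Over $\overline\F_q$ the module is induced from $\mu_i\lambda_i$. Inverting $\mu_i$ does not change it, and inverting $\lambda_i$ dualizes it. Define the character $\nu_i=\eps_i\det_{N_i}$ of $Q$. It equals $\lambda_i^2$ on $\ker\eps_i$. The Sylow $2$-subgroup of $\ker\eps_i$ has order at most two, and $\lambda_i$ is nontrivial on it exactly when $4$ divides $|\Gamma_i|$. Consequently
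\begin{equation}\label{typeII}
\eps_i,\ \mu_i^{\pm1},\ \nu_i^{\pm1}\text{ and }|\Gamma_i|\text{ determine }N_i\text{ up to duality.}
\end{equation}

We evaluate $\eps,\lambda_i,\nu_i$ on $g\in G$ through its component in $Q$, and $\mu_i$ through its component in $D$. In type II, if $\eps_i(g)=-1$, then $g^2$ acts on $N_i$ as the scalar $\nu_i(g)$.

Now fix a cocycle $\omega$, let $e$ be the exponent of $G$, and put
\[
\tau(g)=\prod_{k=0}^{e-1}\omega(g,g^k,g).
\]
This depends only on the class $[\omega]$, and multiplicatively so.

\begin{Lem}\label{tau}
If $g$ lies in the support of a simple $X$, then $\theta_X^e=\tau(g)$. The class function $\tau$ is a quadratic form on every abelian subgroup; in particular $\tau(g)_p=\tau(g_p)$. Its restriction to a Sylow $p$-subgroup $P$ takes values of order dividing $e_p$, and determines the $p$-part of $[\omega]$.
\end{Lem}
\begin{proof}
The first claim holds because $\alpha_g(g,g^k)=\omega(g,g^k,g)$. An abelian subgroup is a product of groups $(\ZZ/n\ZZ)^k$ of coprime orders, with $n$ a prime power and $k\leq2$. The third cohomology of such a factor is the free $\ZZ/n\ZZ$-module on the standard cocycles
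\[
\exp\bigl(2\pi\mathrm i\,[a_s]([b_t]+[c_t]-[b_t+c_t])/n^2\bigr),\qquad s\leq t,
\]
where $[\,\cdot\,]$ is the least nonnegative residue. For these, $\tau(a)=\exp(2\pi\mathrm i\,e\,a_sa_t/n^2)$. In the case of $P$ the integer $e/n$ is prime to $n$, and the functions $a_sa_t$ are linearly independent over $\ZZ/n\ZZ$. Finally, restriction to $P$ is injective on $p$-primary cohomology.
\end{proof}

Call a prime $p$ \emph{twisted} if $\tau$ is nontrivial on $N_p$.

\begin{Lem}\label{twisted}
\begin{enumerate}
\item A Sylow $p$-subgroup of $G$ is the product, orthogonal for $\tau$, of Sylow subgroups of $\Sigma$, $N$, $Q$ and the $D_\eps$.
\item If $p$ is not twisted, then $\tau(nh)_p=\tau(h)_p$ for $n\in N$, $h\in H$, and $[\omega]$ is inflated from $G/N_i$ for each $N_i\subset N_p$.
\item If $p$ is twisted, then $N_p\cong\F_p^2$ is a Sylow subgroup of $G$, and $\tau$ is nondegenerate on it. For $p=2$ this determines $\tau|_{N_p}$. For odd $p$, all $H$-invariant quadratic forms on $N_p$ are proportional. In type I, $H$ acts by rotations. In type II, $\lambda_i^2=1$, and the $h\in Q$ with $\eps_i(h)=-1$ act by reflections.
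\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $\Sigma\neq1$, then $H_1(\Sigma)=0$, $|H_2(\Sigma)|=2$ and $|L|$ is odd, so by the K\"unneth formula $[\omega]$ is a product of classes from $\Sigma$ and $L$. For $p=2$ at most one of the listed factors is nontrivial. For odd $p$, the Hall $p'$-subgroup $R$ of $H^2$ centralizes $D_pQ_p$, while $[N_p,R]=N_p$. Moreover $Q$ acts on $Q_p$ and the $(D_\eps)_p$ by distinct sign characters. Invariance of the polarization now gives orthogonality.

(2) Compare $\omega$ with the inflation of its restriction to the evident complement of $N$, respectively $N_i$, using (1) and Lemma~\ref{tau}.

(3) For $p=2$ the group $H$ is transitive on $N_2\setminus\{1\}$, so $\tau=-1$ there. Let $p$ be odd. If the quotient of $N_p$ by the radical of $\tau$ were cyclic, $H$ would act on it by signs, contrary to $[N_p,R]=N_p$. So $N_p$ is a nondegenerate plane. Some element of $H$ acts with order greater than two, hence as a rotation. Such a rotation fixes only a line of quadratic forms and commutes with no reflection. In type II, the orthogonal scalars are $\pm1$, the group $D$ acts by rotations, and the antidiagonal elements do not commute with it.
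\end{proof}

\section{The Borromean tensor of a twisted double}\label{sec:B}
We begin with an observation valid for all modular categories.

\begin{Lem}\label{absS}
A bijection $\kappa$ of simples that preserves $B$ also preserves $d_X$ and $|S_{XY}|$.
\end{Lem}
\begin{proof}
Let $\kappa F=1$, so that $B_{XYF}=d_{\kappa X}d_{\kappa Y}$. The choices $(X,Y)=(1,F)$ and $(1,1)$ give $d_F^2=d_{\kappa1}$ and $d_F=d_{\kappa 1}^2$. Dimensions are real and nonzero, so both equal $1$. Now $Y=1$ gives $d_X=d_{\kappa X}$.

Draw the Borromean rings as three ellipses in the coordinate planes. The disc bounded by $U$ misses $X$ and meets $Y$ twice. Summing over $U$ with weights $d_U$ gives $\dim\C$ times the projection of $Y\ot Y^*$ onto $1$ \cite[Section 3.1]{BK}. Up to the factor $d_Y\inv$, this projection cuts $Y$ into two oppositely oriented meridians of $X$. Therefore
\[
\sum_Ud_UB_{XYU}=\dim\C\cdot\frac{S_{XY}S_{XY^*}}{d_Xd_Y}=\dim\C\cdot\frac{|S_{XY}|^2}{d_Xd_Y}.\qedhere
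\]
\end{proof}

\begin{Lem}\label{comm}
Let $G$ be any finite group, $J\in\CTR(G,\omega)$ invertible, $\rho$ an irreducible character of $G$, and $R=J\ot\rho$. With $x,y$ running through the supports of simples $X,Y$,
\[
|S_{XR}|=d_X|\rho(x)|,\qquad \beta(X,R,Y)=\Av_{x,y}\,\rho(y\inv x\inv yx)/\rho(1).
\]
If $|G|$ is cube-free, every simple with central support is of the form $R$.
\end{Lem}
\begin{proof}
The double braiding of $J$ with a simple is a root of unity. Hence on $X_x\ot R\ot Y_y$ the braids $\sigma_1^2$ and $\sigma_2^2$ act, up to scalars, as $x$ and $y$ act in the representation $\rho$. The scalars cancel in \eqref{braid}.

Let $|G|$ be cube-free and $z$ central. For a Sylow subgroup $P$, the form $\psi$ is trivial on $\langle z\rangle P$. So $\alpha_z$ is symmetric, hence a coboundary, on $P$. It is then a coboundary on $G$, and $z$ supports an invertible object.
\end{proof}

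Now let $|G|$ be cube-free and $A=N_i$, with $q=q_i$ odd and $\Gamma=\Gamma_i$. As $\psi$ is trivial on $AZ$, the category $\CTR(AZ,\omega)$ is pointed. Let $(V,\theta)$ be its metric group, written additively, and $b$ the polarization. It is an extension of $AZ$ by $\widehat{AZ}$, on which $G$ acts by isometries, and the objects of $\CTR(G,\omega)$ supported in $AZ$ form the equivariantization of $\CTR(AZ,\omega)$ by $G/AZ$. Concretely, such a simple $X$ is the sum of isotypic components $X^v$, for $v$ in one orbit $O_X\subset V$, with $g\hit X^v=X^{gv}$ and $\theta_X=\theta(v)$. The $d_X^2$ belonging to an orbit $O$ add up to $[G:AZ]\,|O|$.

If $g$ centralizes $A$, then $\psi$ is trivial on $\langle g\rangle AZ$, and so $g$ fixes $V$. Thus $G$ acts through $\Gamma$. The fixed subgroup $V^G$ contains $\widehat Z$ and, by Lemma~\ref{comm}, an element of each degree $z\in Z$. So its index is a power of $q$. By coprime action $V=V^G\oplus W$ orthogonally, where $W$ is a $q$-group whose composition factors are those of $A$ and $\widehat A$. For a simple $Y$ supported in $AZ$ and $g\in G$ put
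\[
\Phi(Y,g)=\Av_{w\in O_Y}\,\theta\bigl((1-g)w\bigr).
\]
Only the component of $w$ in $W$ matters here.

\begin{Lem}\label{Phi}
Let $g$ lie in the support of a simple $U$. Summing over the simples $X$ supported in $AZ$, we have
\[
\sum_Xd_X^2\theta_X\inv\beta(X,Y,U)=\Phi(Y,g)\sum_Xd_X^2\theta_X\inv,
\]
and the last sum is not zero.
\end{Lem}
\begin{proof}
Let $U'$ be the part of $U$ supported in $gAZ$. On $X^v\ot Y^w\ot U'$ the braid $\sigma_1^2$ is the scalar $b(v,w)$, and $\sigma_2^2$ maps this space onto $X^v\ot Y^{gw}\ot U'$. So \eqref{braid} acts on it as $b(v,(1-g)w)$, and
\[
\beta(X,Y,U)=\Av_{v\in O_X,\,w\in O_Y}\,b(v,(1-g)w).
\]
Now use $\theta(v)\inv b(v,u)=\theta(u)\theta(v-u)\inv$ and the fact that the Gauss sum of a metric group is nonzero.
\end{proof}

\section{Two categories with the same $T$ and $B$}\label{sec:compare}
In this section and the next, $\C=\CTR(G,\omega)$ with $|G|$ cube-free, $\tilde\C$ is any modular category, and $\kappa$ is a bijection from the simples of $\C$ to those of $\tilde\C$ preserving $T$ and $B$. Let $\LL$ be the set of simples of $\C$ with central support, and $\tilde\LL=\kappa\LL$.

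\begin{Prop}\label{lagr}
There is a Lagrangian subcategory of $\tilde\C$ whose simples lie in $\tilde\LL$. In the presentation $\tilde\C\simeq\CTR(\tilde G,\tilde\omega)$ given by any such subcategory, $|\tilde G|=|G|$, and $\tilde\LL$ is the set of simples with central support.
\end{Prop}
\begin{proof}
For a set $\mathcal K$ of simples let $\mathcal K^\perp$ consist of the $Y$ with $|S_{XY}|=d_Xd_Y$ for all $X\in\mathcal K$. Lemma~\ref{comm} gives $\LL=(\Rep G)^\perp=\LL^\perp$, so $\tilde\LL=\tilde\LL^\perp$ by Lemma~\ref{absS}. Let $\E$ be generated by the $X\ot X^*$ with $X\in\tilde\LL$. By (F3), $\tilde\LL$ is the set of simples of $\E'$. Hence $\E\subset\E'$, with $\dim\E'=|G||Z|$ and $\dim\E=|G|/|Z|$.

By Lemma~\ref{comm} and column orthogonality, $\sum_{X\in\LL}d_X^2\theta_X=|G|$. This is also the trace of the twist on the regular object $\bigoplus_{X\in\tilde\LL}d_XX$ of $\E'$. Tensoring the regular object with a simple $E\in\E$ multiplies the object by $d_E$ and this trace by $d_E\theta_E$. So $\theta_E=1$, and $\E$ is Tannakian.

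In the de-equivariantization of $\E'$ by $\E$, which is modular, each $X\ot X^*$ becomes trivial, so each simple $X$ becomes a multiple of an invertible object. We obtain a metric group $\tilde M$ of order $|Z|^2$ and a faithful $\tilde M$-grading of $\E'$. The components have equal dimensions, and the twist on each is the value of the quadratic form. The same construction for $\C$ yields a metric group $M$ with a Lagrangian subgroup, the image of $\Rep G$. The forms on $M$ and $\tilde M$ have the same multiset of values, and hence so do their $p$-parts. By (F4), $\tilde M$ has a Lagrangian subgroup. Its preimage in $\E'$ is a Lagrangian subcategory.

Apply (F1), and let $\LL_0$ be the set of simples of $\CTR(\tilde G,\tilde\omega)$ with central support. As $|\tilde G|=|G|$ is cube-free, $\LL_0=(\Rep\tilde G)^\perp=\LL_0^\perp$. Taking $\perp$ in $\Rep\tilde G\subset\tilde\LL$ gives $\tilde\LL\subset\LL_0$, and taking it again gives equality.
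\end{proof}

The situation is now symmetric, and a tilde marks the data of $\tilde\C$. \emph{We choose the Lagrangian subcategories inside $\LL$ and $\tilde\LL$ so that $G$ and $\tilde G$ have the least possible exponents.}

Call $g\in G$ and $\tilde g\in\tilde G$ \emph{related} if they lie in the supports of $X$ and $\kappa X$ for some simple $X$. The notation $g,\tilde g$ will always indicate a related pair. Subsets $\Omega\subset G$ and $\tilde\Omega\subset\tilde G$ \emph{correspond} if $g\in\Omega\Leftrightarrow\tilde g\in\tilde\Omega$. Give each pair the weight $\sum d_X^2/(|G||g^G||\tilde g^{\tilde G}|)$, summed over the $X$ relating it. By \eqref{mass} this is a doubly stochastic matrix. By Birkhoff's theorem there is therefore a bijection
\[
f\colon G\to\tilde G\quad\text{such that $g$ and $f(g)$ are always related.}
\]
In particular, corresponding subsets have the same size.

Let $\NN(G)$ be the lattice of normal subgroups of $G$ contained in $[G,G]$. Let $K(x,y)$ be generated by the commutators of conjugates of $x$ with conjugates of $y$, and put $K(x)=\prod_yK(x,y)$. Thus $K(x)\subset K$ means that $x$ is central modulo $K$.

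\begin{Lem}\label{lattice}
There is a lattice isomorphism $K\mapsto K^\kappa$ from $\NN(G)$ to $\NN(\tilde G)$ with the following properties.
\begin{enumerate}
\item $|K^\kappa|=|K|$, $K(x,y)^\kappa=K(\tilde x,\tilde y)$ and $K(x)^\kappa=K(\tilde x)$.
\item If $K_1/K_2$ is abelian, so is $K_1^\kappa/K_2^\kappa$, and their centralizers correspond. If $K$ is abelian, $KZ$ corresponds to $K^\kappa\tilde Z$.
\item If normal subgroups $M$ and $\tilde M$ correspond, then $(M\cap[G,G])^\kappa=\tilde M\cap[\tilde G,\tilde G]$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $R=J\ot\rho\in\LL$, the restriction of $\rho$ to $[G,G]$ depends only on $R$. Let $\LL_K$ consist of the $R$ for which $K\subset\ker\rho$. This set determines $K$, and $\sum_{R\in\LL_K}d_R^2=|Z||G|/|K|$. By Lemma~\ref{comm}, $R\in\LL_{K(x,y)}$ if and only if $\beta(X,R,Y)=1$. So $\kappa\LL_{K(x,y)}=\tilde\LL_{K(\tilde x,\tilde y)}$. By \eqref{taunt} every $K\in\NN(G)$ is a product of groups $K(x,y)$. Hence $\kappa\LL_K=\tilde\LL_{K^\kappa}$ defines $K^\kappa$, and (1) holds. Part (3) follows from (1) and \eqref{taunt}.

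A section $K_1/K_2$ is abelian exactly when it is a product of $G$-invariant subgroups of prime power order, and this condition is preserved. In that case consider the set of $y$ with $K(y)\subset K_1$ and $K(y,y)\subset K_2$. It corresponds to the analogous subset of $\tilde G$. Applying $A=(A\cap Z)\times[A,G]$ in $G/K_2$ to the normal closure of $y$ shows that this set is the preimage of $(K_1/K_2)\,Z(G/K_2)$. Finally, $x$ centralizes $K_1/K_2$ if and only if $K(x,y)\subset K_2$ for all $y$ in the set.
\end{proof}

\begin{Lem}\label{shape}
We have $\Sigma\cong\tilde\Sigma$. The subgroups $L$ and $\Sigma Z$ correspond to $\tilde L$ and $\tilde\Sigma\tilde Z$. The factors of $\tilde D$ and $\tilde N$ can be chosen and indexed so that
\begin{gather*}
\tilde\eps(\tilde g)=\eps(g),\qquad (ND_\eps)^\kappa=\tilde N\tilde D_{\tilde\eps},\qquad D_\eps\cong\tilde D_{\tilde\eps},\\
\tilde N_i=N_i^\kappa\cong N_i,\qquad|\tilde\Gamma_i|=|\Gamma_i|.
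\end{gather*}
The types of $N_i$ and $\tilde N_i$ agree. In type II, $\eps_i$ is paired with $\tilde\eps_i$, and $g$ is a scalar on $N_i$ if and only if $\tilde g$ is a scalar on $\tilde N_i$.
\end{Lem}
\begin{proof}
We characterize everything in the terms of Lemma~\ref{lattice}. Solvability is visible from the orders of chief factors. The group $[L,L]$ is the largest solvable member of $\NN(G)$, and $\Sigma$, if nontrivial, is the smallest nonsolvable one. The order of $\Sigma$ determines $r$. The sets $L$ and $\Sigma Z$ are defined by $K(g)\subset[L,L]$ and $K(g)\subset\Sigma$.

Next, $N$ is the smallest $K\subset[L,L]$ such that all chief factors between $K$ and $[L,L]$ have centralizers of index at most two. Indeed, for such $K$ the image of $L^2$ in $L/K$ is nilpotent, hence abelian. For $K=N$ these centralizers are the kernels of the $\eps$ in $G$, and $ND_\eps/N$ is the largest invariant subgroup of $[L,L]/N$ centralized by $\ker\eps$. A subgroup of order $p^2$ of $ND_\eps/N$ or $N_i$ is cyclic if and only if it has exactly one $G$-invariant subgroup of order $p$.

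Finally let $K_i=C_G(N_i)\cap[G,G]$. Type I means $K_i=[G,G]$. In type II, $\eps_i$ is the only $\eps$ with $ND_\eps\not\subset K_i$, and $g$ is a scalar if and only if $K(g)\subset K_i$.
\end{proof}

\begin{Lem}\label{eigen}
After replacing some $\tilde\lambda_i$ of type I by $\tilde\lambda_i^{q_i}$, the following hold for all related pairs, with signs that may depend on the pair.
\begin{enumerate}
\item In type I, $\tilde\lambda_i(\tilde g)=\lambda_i(g)^{\pm1}$.
\item In type II, if $\eps_i(g)=\lambda_i(g)=1$, then $\tilde\lambda_i(\tilde g)=1$ and $\tilde\mu_i(\tilde g)=\mu_i(g)^{\pm1}$.
\item In type II, if $\mu_i(g)=1$ or $\eps_i(g)=-1$, then $\tilde\nu_i(\tilde g)=\nu_i(g)^{\pm1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
We drop the index $i$ and write $A=N_i$. For $q=2$, (1) only says that the centralizers correspond. Let $q$ be odd. By Lemmas~\ref{Phi} and~\ref{lattice},
\begin{equation}\label{PhiPhi}
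\Phi(Y,g)=\tilde\Phi(\kappa Y,\tilde g).
\end{equation}
If functions on $\Gamma$ and $\tilde\Gamma$ with values in $\overline\F_q$ agree on related pairs, then, because of $f$, they take each value equally often. So they have the same mean, which is defined since $q\nmid|\Gamma|$.

\emph{First moments.} Put $t(g)=\lambda(g)+\lambda(g)\inv$ in type I and $t(g)=\frac12\tr_A(g+g\inv)$ in type II. We claim that $t(g)=\tilde t(\tilde g)$ for all pairs, or $t(g)=\tilde t(\tilde g)^q$ for all pairs. By symmetry assume that the exponent of $W$ is at least that of $\tilde W$, and let $\zeta$ be a root of unity of that order. On both groups write $\theta(w)=\zeta^{\langle w,w\rangle}$ with a symmetric bilinear form. Then
\[
\theta((1-g)w)=\zeta^{\langle w,(2-g-g\inv)w\rangle}.
\]
In $\ZZ_{(q)}[\zeta]$ we have $\zeta^a\equiv1+a(\zeta-1)$ modulo $(\zeta-1)^2$. So $\Phi(Y,g)$ determines the mean $m(Y,g)\in\F_q$ of the exponent over $O_Y$.

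The module $W/qW$ is a sum of copies of $A/qA$ and its dual. It is therefore a vector space over the field $\mathbb K\subset\F_{q^2}$ generated by the values of $t$, in such a way that the average of the $\Gamma$-conjugates of $g+g\inv$ acts as $t(g)$. The elements of $\mathbb K$ are self-adjoint, and $m(Y,g)=\langle w,(2-t(g))w\rangle$ for $w\in O_Y$. The form is nonzero modulo $q$, so the functionals $x\mapsto\langle w,xw\rangle$ span the $\F_q$-dual of $\mathbb K$. Hence $2-t$ is an $\F_{q^2}$-linear combination of the functions $m(Y,\cdot)$. Computing these on the other side of \eqref{PhiPhi}, we find constants with
\[
2-t(g)=k_1\bigl(2-\tilde t(\tilde g)\bigr)+k_2\bigl(2-\tilde t(\tilde g)^q\bigr).
\]
Both $t$ and $\tilde t$ have mean zero, so $k_1+k_2=1$. This proves the claim if $\tilde t=\tilde t^q$. Otherwise we are in type I, and the four characters $\tilde\lambda^{\pm1},\tilde\lambda^{\pm q}$ are distinct. The mean of $t^2$ then gives $2=2k_1^2+2k_2^2$, so $k_1k_2=0$. The claim follows. It implies (1), and also (2) and (3) whenever $g$ acts as a scalar. In particular, in type II, $\lambda^2=1$ if and only if $\tilde\lambda^2=1$.

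\emph{Absolute values.} From now on $A$ has type II. We have $|\Phi(Y,g)|=1$ for all $Y$ if and only if the form $\theta((1-g)w)$ is $\Gamma$-invariant, that is, if and only if $g+g\inv$ commutes with $\Gamma$ on $W$. When this happens, \eqref{PhiPhi} and Schur's lemma show that $\tilde g+\tilde g\inv$ is a scalar on $\tilde A$.

This applies in (2), since the conjugates of $g$ in $\Gamma$ are then $g^{\pm1}$. The scalar is $t(g)=\mu(g)+\mu(g)\inv$. If $\mu(g)\neq1$, then $\tilde g$ is not a scalar, so its eigenvalues $\tilde\lambda(\tilde g)\tilde\mu(\tilde g)^{\pm1}$ are $\mu(g)$ and $\mu(g)\inv$. As $\mu$ and $\tilde\mu$ have odd order, (2) follows.

It remains to prove (3) for $\eps_i(g)=-1$. Here $g+g\inv=(1+\nu(g)\inv)g$ on $A$, which is a scalar only if $\nu(g)=-1$. If $\nu(g)=-1$, then $g^2=-1$ on $W$, so $g+g\inv=0$ and hence $\tilde\nu(\tilde g)=-1$. By symmetry this settles the case $\lambda^2=1$, where $\nu^2=\tilde\nu^2=1$.

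\emph{Second moments.} Suppose $\lambda^2\neq1$. Some central element of $\Gamma$ acts on $A$ and $\widehat A$ by distinct, mutually inverse scalars. So $W=A\oplus A^*$ with $\langle w,w\rangle=\chi(a)$ for $w=(a,\chi)$, and likewise for $\tilde W$. The exponent above is $2\chi(a)-(1+\nu(g)\inv)\chi(ga)$. A rational probability distribution on the $q$-th roots of unity is determined by its mean. So $\Phi(Y,g)$ determines the variance of the exponent, computed in $\F_q$.

In an eigenbasis for $D$ we have $\chi(ga)=x\chi_1a_2+y\chi_2a_1$ with $xy=\nu(g)$. Conjugation by $D$ multiplies $x$ and $y$ by $\mu^2$ and $\mu^{-2}$, and $\mu^4\neq1$. The variance is therefore
\[
2a_1a_2\chi_1\chi_2\bigl(2+\nu(g)+\nu(g)\inv\bigr).
\]
Choose $w$ with $a_1a_2\chi_1\chi_2\neq0$. We obtain a constant $k$ such that
\[
2+\nu(g)+\nu(g)\inv=k\bigl(2+\tilde\nu(\tilde g)+\tilde\nu(\tilde g)\inv\bigr)
\]
whenever $\eps_i(g)=-1$. On these cosets $\nu$ and $\tilde\nu$ have mean zero, because $\lambda^2,\tilde\lambda^2\neq1$. So $k=1$, and (3) follows.
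\end{proof}

\begin{Lem}\label{exponent}
The groups $G$ and $\tilde G$ have the same exponent. Consequently $Q\cong\tilde Q$, $\tilde\tau(\tilde g)=\tau(g)$, and the same primes are twisted.
\end{Lem}
\begin{proof}
Let $P=\langle h\rangle$ be a cyclic Sylow subgroup of $G$ of order $p^2$. By symmetry it suffices to find an element of order $p^2$ in $\tilde G$. By Lemma~\ref{shape} we may assume $P\subset Q$.

If $h^p\notin Z$, then $h^p$ acts nontrivially on some $N_i$. In type I, $\lambda_i(h)$ has order $p^2$, and in type II with $p$ odd, $\nu_i(h)$ does. Lemma~\ref{eigen} then applies. In type II with $p=2$ we have $\eps_i(h)=\nu_i(h)=-1$. The same holds for $\tilde h$, which therefore acts on $\tilde N_i$ with order four.

Let $Z_0=\langle h^p\rangle$ be central. If $\tau|_P=1$, then $[\omega]$ has order prime to $p$, so we may take $\omega$ inflated from $G/Z_0$. The objects supported in $Z_0$ on which $Z_0$ acts trivially then form a Lagrangian subcategory $\Rep(\widehat{Z_0}\times G/Z_0)$ inside $\LL$. This contradicts the minimality of the exponent. So $\tau|_P\neq1$, and some $\theta_X$ has order divisible by $p^3$. By Lemma~\ref{tau}, $p^2$ must divide the exponent of $\tilde G$.

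The remaining claims follow from Lemmas~\ref{tau}, \ref{twisted} and~\ref{shape}.
\end{proof}

\section{Twisted doubles of groups of cube-free order}\label{sec:main}
We must turn the bijection $f$ into an isomorphism, and make the signs in Lemma~\ref{eigen} independent of the element. The next lemma does both.

\begin{Lem}\label{signs}
Let $A$ be an abelian group of cube-free order. Suppose given homomorphisms $\chi_i$, $i\in I$, from $A$ to cyclic groups, a quadratic form $\tau$, and an inversion-invariant function $\gamma$ on $A_2$. The \emph{record} of $a\in A$ consists of $\tau(a)$, $\gamma(a_2)$ and the sets $\{\chi_i(a)^{\pm1}\}$. Let $\tilde A\cong A$ carry data of the same kind, with $\tilde\gamma(1)=\gamma(1)$. If each record occurs equally often in $A$ and $\tilde A$, then there are an isomorphism $\phi\colon A\to\tilde A$ and signs $s_i$ with
\[
\tilde\tau\phi=\tau,\qquad\tilde\gamma\phi=\gamma,\qquad\tilde\chi_i\phi=\chi_i^{s_i}.
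\]
\end{Lem}
\begin{proof}
The record of $a$ determines that of $a_p$. So there are record-preserving bijections $f_p\colon A_p\to\tilde A_p$, and we may assume $f_p(1)=1$. For each $p$ we will find an isomorphism $\phi_p$ as required, with signs $s_{i,p}$, and divide $I_p=\{i:\chi_i^2|_{A_p}\neq1\}$ into at most two \emph{blocks}, such that:
\begin{enumerate}
\item[(a)] by changing $\phi_p$, the signs can be reversed on any one block;
\item[(b)] if $a\in A_p$ and $a'\in\tilde A_p$ have the same record, then for each block $J$ there is a sign $t_J$ with $\tilde\chi_i(a')=\tilde\chi_i(\phi_pa)^{t_J}$ for all $i\in J$;
\item[(c)] if there are two blocks, the $\chi_i|_{A_p}$ in a block have equal kernels.
\end{enumerate}
There is a single block unless we say otherwise, and then (a) is achieved by composing with inversion. Property (b) is automatic when the kernels in each block are totally ordered: take $t_J$ from the character with the smallest kernel.

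If $A_p\neq1$ is cyclic, more than half of its nontrivial elements are generators. So $f_p$ takes some generator to a generator, and this defines $\phi_p$. When $|A_p|=4$, it preserves the records of three elements, hence also that of the fourth. If $A_2$ is a four-group, $f_2$ is itself an isomorphism and $I_2$ is empty.

Let $A_p=\F_p^2$ with $p$ odd, and regard the $\chi_i$ and $\tau$ as linear and quadratic forms over $\F_p$. The $\chi_i$ and the $\tilde\chi_i$ span spaces of equal dimension. If it is zero, we use that the multiset of values of $\tau$ determines its rank and discriminant. If it is one, take some $\chi_i\neq0$ and its partner as first coordinates $x$. In suitable second coordinates each of $\tau,\tilde\tau$ is one of
\[
xy,\qquad cx^2,\qquad cx^2+y^2,\qquad cx^2+ny^2\qquad(c\in\F_p),
\]
with $n$ a fixed nonsquare. These forms have different multisets of values on $x=\pm1$. So the identity map in these coordinates serves as $\phi_p$.

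If the dimension is two, take two of the $\chi_i$ and their partners as coordinates, so that $f_p(x,y)=(\pm x,\pm y)$. Change the signs of the coordinates on $\tilde A_p$ to get $f_p(1,1)=(1,1)$. Each of the quadratic forms $\tau$ and $\chi_i\cdot\chi_i$ agrees with its partner at $(1,0)$, $(0,1)$ and $(1,1)$, hence everywhere. Again we take the identity. If all these forms are diagonal, the multiples of $x$ and the multiples of $y$ make two blocks satisfying (a)--(c). Otherwise $a$ and $a'$ in (b) have the same $x^2$, $y^2$ and $xy$, so $a'=\pm a$.

Now form the bipartite graph whose vertices are the $i\in I$ and the blocks of all primes. Join $i$ to a block $J\subset I_p$ containing it by an edge labelled $s_{i,p}$. By (a), we can make $s_{i,p}$ independent of $p$ provided that the labels along every simple cycle have product $1$. Fix such a cycle. By (c), its edges at the blocks of $p$ involve at most two proper subgroups $A_p\cap\ker\chi_i^2$. Choose $a_p$ outside their union and put $a=\prod a_p$. Let $a'$ have the same record, say $\tilde\chi_i(a')=\chi_i(a)^{r_i}$ with signs $r_i$. Taking $p$-parts and using (b), we get $s_{i,p}=r_it_J$ on each edge of the cycle. The product of these labels is $1$.
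\end{proof}

For a factor $N_i$ of type II at a twisted prime and $h\in Q$ with $\eps_i(h)=-1$, let $\gamma_i(h)$ be the set of values of $\tau$ on the axis of the reflection $h$ of $N_i$. If $\eps_i(h)=1$, put $\gamma_i(h)=\{1\}$. By Lemma~\ref{twisted}, $\gamma_i(h)$ depends only on $h_2$.

\begin{Prop}\label{H}
There is an isomorphism $\phi\colon H\to\tilde H$ that maps $Q$ and the $D_\eps$ onto their partners, preserves $\tau$ on them, and preserves the $\gamma_i$. Through $\phi$, each $\tilde N_i$ is isomorphic to $N_i$ or to its dual.
\end{Prop}
\begin{proof}
Write $g\in L$ as $nch$ with $n\in N$, $c\in D$, $h\in Q$. Let $\Omega$ be the set of $g$ for which $c$ has trivial component in $D_\eps$ whenever $\eps(h)=1$. Equivalently, $\eps(g)=1$ implies $K(g)\subset N\prod_{\eps'\neq\eps}D_{\eps'}$. So $\Omega$ corresponds to its analogue in $\tilde G$, and Lemma~\ref{eigen}(3) applies to all its elements.

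An element of $\Omega$ is conjugate to $n_0h$ with $n_0\in C_N(h)$. For fixed $c$ and $h$, the element $n_0$ can be taken equidistributed as $n$ varies. Thus $\tau(h)$ is the part of $\tau(g)$ at the primes dividing $|H|$, and at a twisted prime $\tau(g)_p=\tau((n_0)_p)$. Let $\Omega^\circ\subset\Omega$ be defined by requiring $\tau(g)_{q_i}\neq1$ for each twisted $N_i$ of type II with $\eps_i(g)=-1$. On $\Omega^\circ$, the set $\gamma_i(h)$ for such $i$ consists of the powers of $\tau(g)_{q_i}$ with square exponent. The number of elements of $\Omega^\circ$ over $h$ is
\[
|N|\prod_{\eps(h)=-1}|D_\eps|\cdot\prod_i(1-q_i\inv),
\]
with the last product over those same $i$. This is positive and depends only on the signs $\eps(h)$.

Equip $Q$ with the characters $\eps$, the $\lambda_i$ of type I and the $\nu_i$ of type II, with $\tau$, and with $\gamma=(\gamma_i)$. We have shown that $f\colon\Omega^\circ\to\tilde\Omega^\circ$ preserves the record of the component in $Q$. By the count above, records occur equally often in $Q$ and $\tilde Q$. Lemma~\ref{signs} provides $\phi$ on $Q$.

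Next fix $\eps$. The set $ND_\eps Z$ is defined by $K(g)\subset ND_\eps$ together with $\eps'(g)=\lambda_i(g)=1$ for all $\eps'$ and $i$. By Lemma~\ref{eigen} it corresponds to its analogue, and $f$ preserves the sets $\{\mu_i(g)^{\pm1}\}$ on it. For $g=ncz$, the part of $\tau(g)$ at the odd primes dividing $|H|$ is $\tau(c)\tau(z')$, where $z'$ is the odd part of $z$. Hence for each integer $k$ the product
\[
\sum_c\tau(c)^k\cdot\sum_{z\in Z}\tau(z')^k
\]
is the same for $G$ and $\tilde G$, where $c$ runs through the elements of $D_\eps$ with prescribed sets $\{\mu_i(c)^{\pm1}\}$. The second factor is the same on both sides, since $Z$ corresponds to $\tilde Z$. It is nonzero, being a positive multiple of a Gauss sum on a group of odd order. So the first factors agree for all $k$. Therefore Lemma~\ref{signs} applies to $D_\eps$ with the $\mu_i$ and $\tau$, and provides $\phi$ on $D_\eps$.

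These maps combine to an isomorphism because $\tilde\eps\phi=\eps$. The claim on the modules follows from the description of type I and from \eqref{typeII}.
\end{proof}

The simple factor has no abelian normal subgroup on which to read eigenvalues. We reduce the Borromean tensor modulo $r$ instead.

\begin{Prop}\label{PSL}
There is an isomorphism $\Sigma\to\tilde\Sigma$ preserving $\tau$.
\end{Prop}
\begin{proof}
Identify both groups with $\PSL_2(r)$. For $g\in\Sigma Z$ let $x$ and $\tilde x$ be the components of $g$ and $f(g)$ in $\Sigma$. By Lemma~\ref{comm}, $\sum_{R\in\LL}|S_{XR}|^2=d_X^2|Z||C_G(g)|$, so $x$ and $\tilde x$ have centralizers of equal order. Suppose a subset $\Omega\subset\Sigma$ satisfies $f(\Omega Z)=\Omega\tilde Z$. Summing $\tau$ and dividing by the Gauss sum of the odd order group $Z$ gives
\begin{equation}\label{sums}
\sum_{x\in\Omega}\tau(x)=\sum_{x\in\Omega}\tilde\tau(x).
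\end{equation}
For $r=5$ this applies to the set of elements of any given order. It shows that $\tau=\tilde\tau$, except that the two mutually inverse values on the classes of order five may be interchanged. The outer automorphism corrects this.

As $|\PSL_2(7)|$ is not cube-free, we may now assume $r\geq11$. Then $\tau$ and $\tilde\tau$ are trivial on unipotent elements $u$, since $u$ is conjugate to $u^4$ and $16\not\equiv1\pmod r$. By \eqref{sums} it suffices to show that $\tilde x$ is conjugate to $x$ whenever $x\neq1$ is semisimple. Let $\mathcal S\subset\Sigma Z$ be the set of $g$ with such an $x$.

Lift $x$ to $a+\xi\in\operatorname{SL}_2(r)$, with $a$ scalar and $\xi$ traceless, and put $\delta=\det\xi=1-a^2$. This invariant determines the class of $x$ and takes $m=(r-1)/2$ values, all nonzero. Let $\eta$ be the Legendre symbol of $-\delta$. The centralizer of $x$ has order $(r-\eta)/2$, except for involutions, where $\delta=1$ and the order is $r-\eta$. So $f$ maps $\mathcal S$ to its analogue, and preserves $\eta$ and the condition $\delta=1$.

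Let $x'=a'+\xi'$ be a second such element and $s=-\frac12\tr\xi\xi'$. Fricke's trace identity gives
\[
\tfrac14\tr[x,x']=s^2+\tfrac12-\delta\delta'.
\]
The class of $x'$ in $\operatorname{SL}_2(r)$ consists of all $a'+\xi'$ with $\det\xi'=\delta'$, and has $r(r+\eta')$ elements. Those with given $s$ correspond to the vectors of given norm in the plane $\xi^\perp$. Their number is $r-\eta$ or $r+(r-1)\eta$, and so is congruent to $-\eta$ modulo $r$.

The irreducible representations of $\Sigma$ in characteristic $r$ are the symmetric powers of degrees $0,2,\dots,2m$. The last one forms a block with the Steinberg character, the only irreducible character of degree $r$. Modulo a prime above $r$, any other irreducible character is therefore $\rho(x)\equiv P_\rho(\frac14\tr x)$, with an even polynomial $P_\rho$ over $\F_r$ of degree at most $2m-2$. The $P_\rho$ span all such polynomials, since the decomposition map is surjective \cite[Section 16.1]{Ser}. Averaging over the two classes, we get
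\begin{equation}\label{modr}
-\eta\,r(r+\eta')\,\Av\,\rho([x,x'])\equiv\sum_{s\in\F_r}P_\rho\bigl(s^2+\tfrac12-\delta\delta'\bigr).
\end{equation}
View this as a matrix indexed by $\mathcal S\times\mathcal S$. By Lemma~\ref{comm}, the averages on the left are the numbers $d_R\beta(X,R,Y)$ for $R\in\LL_{[L,L]}$ with $d_R\neq r$. So $f$ preserves the span of these matrices.

For $0\leq k\leq2m-2$ the sum $\sum_ss^{2k}$ is nonzero only for $k=m$. Hence $\sum_s(s^2+y)^k=-\binom kmy^{k-m}$, read as zero for $k<m$. The span of the matrices \eqref{modr} thus consists of the matrices $F(\delta\delta')$ with
\[
F(y)\in\operatorname{span}\bigl\{(y-\tfrac12)^d: 0\leq d\leq m-2,\ d\equiv m\ (\mathrm{mod}\ 2)\bigr\}.
\]
The functions $1,\delta,\dots,\delta^{m-1}$ on $\mathcal S$ are linearly independent, so the rank of such a matrix is the number of nonzero coefficients of $F$. A monic $F$ of degree $d\geq1$ begins with $y^d-\frac d2y^{d-1}$, so rank two forces $F=y^{d-1}(y-\frac d2)$. Since $F(1-y)=\pm F(y)$, this gives $d\leq2$. Up to scalars there is therefore exactly one matrix of rank two, with $F=y-\frac12$ for odd $m$ and $F=y^2-y$ for even $m$.

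Let $\tilde\delta=\delta\circ f$. We conclude that $F(\delta\delta')$ and $F(\tilde\delta\tilde\delta')$ are proportional, and so have the same column space. For odd $m$ this gives $\tilde\delta=k_1\delta+k_2$, and comparing the coefficients of $\delta\delta'$ and $\delta$ shows $k_2=0$. For even $m$, both $\tilde\delta=k_1\delta+k_2\delta^2$ and its square lie in the span of $\delta$ and $\delta^2$. As $m\geq6$, again $k_2=0$. The involutions give $k_1=1$, so $\tilde\delta=\delta$.
\end{proof}

\begin{Thm}\label{main}
Let $G$ be a finite group of cube-free order and $\omega$ a three-cocycle on $G$. Every modular category with the same $T$-matrix and Borromean tensor as $\CTR(\Vect_G^\omega)$ is equivalent to $\CTR(\Vect_G^\omega)$ as a ribbon category.
\end{Thm}
\begin{proof}
Choose the presentations $\CTR(G,\omega)$ and $\CTR(\tilde G,\tilde\omega)$ of Section~\ref{sec:compare}. Identify $\Sigma\times H$ with $\tilde\Sigma\times\tilde H$ by Propositions~\ref{H} and~\ref{PSL}.

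If $q_i$ is not twisted, then by Lemma~\ref{twisted}(2) and (F2) we can replace $N_i$ by its dual without changing the category. This leaves $\tau$ unchanged on the complement of $N_i$, and $q_i$ remains untwisted. So we may assume $N_p\cong\tilde N_p$ as $H$-modules for all untwisted $p$.

Let $p$ be twisted. By Lemma~\ref{twisted}(3), $N_p$ and $\tilde N_p$ are irreducible and self-dual, or of the form $\lambda\oplus\lambda\inv$. By Proposition~\ref{H} they are isomorphic. We claim that the isomorphism can be chosen to preserve $\tau$. For $p=2$ this is automatic. For odd $p$ we have $\tilde\tau=\tau^k$ with $k\in\F_p^\times$. In type I, the algebra generated by the rotations is $\F_p\times\F_p$ or $\F_{p^2}$. Its units commute with $H$ and rescale the form by their norms, and every $k$ is a norm. In type II, the equality $\gamma_i=\tilde\gamma_i$ at a reflection shows that $k$ is a square, so a scalar suffices.

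We obtain an isomorphism $G\to\tilde G$ that preserves $\tau$ on $\Sigma$, $N$, $Q$ and the $D_\eps$. By Lemma~\ref{twisted}(1) it preserves $\tau$ on Sylow subgroups, and by Lemma~\ref{tau} it carries $[\omega]$ to $[\tilde\omega]$. The resulting braided equivalence is a ribbon equivalence, because all dimensions are positive.
\end{proof}

\section{Groups whose order is divisible by a cube}\label{sec:cubes}
Let $(p,\ell)$ be one of $(2,7)$, $(3,13)$, $(11,7)$. Put $G_p=A\rtimes Q$, where $A=\F_{p^3}$ and $Q\subset\F_{p^3}^\times$ has order $\ell$. The group $Q$ acts irreducibly, with determinant one, and freely on $A\setminus\{0\}$. The map $\omega\mapsto\psi$ from $H^3(A,\CC^\times)$ to the alternating trilinear forms is equivariant and onto. By coprimality there is a cocycle $\omega_p$ on $G_p$, with class of $p$-power order, such that $\psi\neq1$ on $A$.

An automorphism of $G_p$ preserves eigenvalues on $A$, so it acts on $G_p/A$ by $z\mapsto z^k$ with $k$ a power of $p$. Call a simple object \emph{outer} if it is not supported in $A$. Its support is then a coset $Az$ with $1\neq z\in Q$, and its dimension is $p^3$. Multiplying $\omega_p$ by a cocycle $\varpi$ inflated from $Q$ does not change the subcategory supported in $A$. We write $\Nm$ for the norm from $\F_{p^3}$ to $\F_p$.

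\begin{Lem}\label{blind}
Let $p=2$ or $3$. An entry of the Borromean tensor of $\CTR(G_p,\omega_p\varpi)$ depends on an outer argument only through $\Nm(1-z)$, and does not otherwise depend on $\varpi$.
\end{Lem}
\begin{proof}
Here $Q$ is the whole kernel of the norm, so the conjugacy classes in $A$ are the fibers of $\Nm$. If one argument lies in $\Rep G_p$, we use Lemma~\ref{comm}. The commutator of two elements outside $A$ is equidistributed on $A$, and that of $a\in A$ with an element of $Az$ is conjugate to $\pm(1-z)a$, with a sign given by their order. This settles the case.

Assume that no argument lies in $\Rep G_p$, and write $[x,y]=xyx\inv y\inv$. Following the strands as in \cite[Section 5]{KMS}, one sees that \eqref{braid} maps $X_x\ot Y_y\ot U_u$ to itself exactly when $[y,u]$, $[u\inv,x\inv]$, $[y\inv,x]$ commute with $x,y,u$ respectively. It then acts, up to a scalar, by these three elements on the three factors.

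If all arguments are outer, the commutators must be trivial, so $x,y,u$ lie in one of the $p^3$ complements of $A$. The twisted double of a cyclic group is pointed, so each complement contributes $1$, and $B=p^3$. If just $Y$ and $U$ are outer, $[y\inv,x]$ is a nonzero element of $A$ and does not commute with $u$, so $B=0$. If just $U$ is outer, with $u\in Az$, the first two commutators are $(1-z)y$ and $(1-z\inv)x$. An $\alpha_x$-projective character of $A$ vanishes outside the radical $\F_px$ of $\psi(x,\cdot,\cdot)$. A nonzero term thus requires $(1-z)(1-z\inv)\in\F_p$, which is impossible as $z$ has degree three. So $B=0$ again.
\end{proof}

\begin{Thm}\label{sharp}
There are pairs of twisted doubles that are inequivalent as braided categories and have
\begin{enumerate}
\item the same $T$ and $B$, for groups of order $2^3$;
\item the same $T$ and $B$, for a group of order $3^3\cdot13$;
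\item the same $S$, $T$ and $B$, for a group of order $2^3\cdot7^2\cdot11^3$.
\end{enumerate}
Thus each of $(T,B)$ and $(S,T,B)$ is a complete invariant for twisted doubles of groups of $k$-th-power-free order if and only if $k\leq3$.
\end{Thm}
\begin{proof}
(1) Take $\ZZ/2\ZZ\times K$ with $K=(\ZZ/2\ZZ)^2$ or $K=\ZZ/4\ZZ$, and the nontrivial cocycle of the first factor. Both doubles are pointed, so $B=1$ identically. The first factor has twists $1,1,\mathrm i,-\mathrm i$. In the double of $K$, the twists $1,-1,\mathrm i,-\mathrm i$ have multiplicities $10,6,0,0$ and $8,4,2,2$ respectively. Both products have multiplicities $20,12,16,16$. Their groups of simples have exponents two and four.

(2) Let $\varpi$ generate $H^3(Q,\CC^\times)$, and consider $\CTR(G_3,\omega_3\varpi^{\pm1})$. The twists of the thirteen simples over $Az$ are the thirteenth roots of $\tau(z)^{\pm1}$, where $\tau$ is the quadratic form of $\varpi$ on $Q$. Since $25\equiv-1\pmod{13}$, we have $\tau(z^{\pm5})\inv=\tau(z)$. Also $\Nm(1-z\inv)=-\Nm(1-z)\in\{\pm1\}$. So exactly one $z'\in\{z^5,z^{-5}\}$ has $\Nm(1-z')=\Nm(1-z)$, and $z\mapsto z'$ permutes $Q\setminus\{1\}$. Match the simples over $Az$ in the first category with those over $Az'$ in the second according to their twists, and fix the other simples. This preserves $T$, and by Lemma~\ref{blind} it preserves $B$.

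By (F1), an equivalence would give an automorphism of $G_3$ taking $[\varpi]$ to its inverse. This would require $k^2\equiv-1\pmod{13}$ for some $k\in\{1,3,9\}$, which is false.

(3) Let $G=G_2\times G_{11}$, with abelianization $\bar G=\F_7^2$. Let $\varpi_+$ be a cocycle on $\bar G$ with quadratic form $x_1x_2$, let $\iota(x_1,x_2)=(-x_1,x_2)$, and put $\varpi_-=\iota^*\varpi_+$. Consider $\C_\pm=\CTR(G,\omega_2\omega_{11}\varpi_\pm)$. Every nontrivial abelian normal subgroup contains $\F_8$ or $\F_{11^3}$, so by (F1) an equivalence would give an automorphism of $G$ turning $x_1x_2$ into $-x_1x_2$. But automorphisms preserve the centralizers of these two subgroups, so they act diagonally on $\bar G$, with entries in $\{1,2,4\}$. These are squares modulo $7$ and $-1$ is not. Hence $\C_+\not\simeq\C_-$.

For a simple $X$ of $\CTR(G_2,\omega_2)$, put $X^\circ=X$ if $X$ is supported on $\F_8\setminus\{0\}$, and $X^\circ=X^*$ otherwise. This preserves $T$. The characters of $G_2$ are real on $\F_8$, and $\Nm(1-z)=1$ for all $z\neq1$, so it preserves $B$ by Lemmas~\ref{comm} and~\ref{blind}. It also preserves $S$. Indeed $S_{X^*Y^*}=S_{XY}$, and if $X$ is supported on the class of $0\neq a\in\F_8$, then $S_{XY}$ is zero for outer $Y$ and is the real number $d_X\rho(a)$ for $Y=\rho$. Moreover $(X\ot\chi)^\circ=X^\circ\ot\chi\inv$ for each linear character $\chi$.

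The simples of $\C_\pm$ are the tensor products $[X_1,X_2,J]$, with the diagonal action, of simples of $\CTR(G_2,\omega_2)$, $\CTR(G_{11},\omega_{11})$ and the pointed category $\CTR(\bar G,\varpi_\pm)$, where the degree of $J$ is the image of the support of $X_1\ot X_2$. The only identifications are
\[
[X_1\ot\chi_1,X_2\ot\chi_2,J]=[X_1,X_2,J\ot\chi_1\chi_2]
\]
for linear characters $\chi_1,\chi_2$. Braidings and associators are tensor products, so each entry of $S$, $T$ or $B$ is the product of the three corresponding entries. Therefore $[X_1,X_2,J]\mapsto[X_1^\circ,X_2,\iota^*J]$ is a well-defined bijection from the simples of $\C_+$ to those of $\C_-$ preserving $S$, $T$ and $B$.

The last assertion combines (3) with Theorem~\ref{main}.
\end{proof}

\begin{Rem}
Theorems~\ref{main} and~\ref{sharp} settle the optimal exponent, but they do not list all orders for which $(T,B)$ is complete. In particular, we do not know whether it can fail in order $p^3n$, with $p\geq5$ prime and $n$ cube-free and prime to $p$.
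\end{Rem}

\end{document}
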